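\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{figure}{section}
\numberwithin{equation}{subsection}

\newcommand\D{{\mathbb D}}
\newcommand\C{{\mathbb C}}
\newcommand\Chat{{\hat{\C}}}
\newcommand\del{\partial}
\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title{Two segments and their harmonic cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco and Lindsey gave a formula for the Euclidean development of the harmonic cap of a planar shape, and they showed that the development can overlap itself. We give a short proof of their theorem. Their example, a square with two interlocking spiral channels removed, is replaced by a pair of line segments. The overlap is detected by locating one root of a cubic polynomial.
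\end{abstract}


\maketitle

\section{Introduction}

A continuum $P\subset\C$ is called a {\bf planar shape} if it has more than one point and does not separate the plane. DeMarco and Lindsey \cite{DL} studied conformal metrics on the sphere $\Chat$ that are Euclidean on $P$ and carry all of their curvature on $\del P$. The rest of such a sphere is a flat open disk, the {\bf cap}. A {\bf development} of the cap is a local isometry from it to $(\C,|dz|)$, and the cap is {\bf planar} when this map is one-to-one. Two developments differ by an isometry of the plane, so planarity can be tested on any one of them.

\bigskip
\noindent
{\bf The harmonic cap.}
Let $\Phi:\Chat\setminus\overline{\D}\to\Chat\setminus P$ be a conformal isomorphism fixing $\infty$. The Green function $G_P$ equals $\log|\Phi^{-1}|$ off $P$ and $0$ on $P$. It satisfies $\Delta G_P=2\pi\mu$, where $\mu$ is the harmonic measure on $\del P$ as seen from $\infty$. The metric
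	$$\rho_P=e^{-2G_P(z)}|dz|$$
is therefore Euclidean on $P$ and has curvature $4\pi\mu$. As in \cite{DL}, the {\bf harmonic cap} of $P$ is the surface $(\Chat\setminus P,\rho_P)$. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{DL}.

\begin{theorem}[DeMarco--Lindsey] \label{t:harmonic}
For every planar shape $P$, and every $\Phi$ as above, the function
	$$g(x)=\int_0^x\Phi'(1/y)\,dy$$
is locally univalent on $\D$, and it is a development of the harmonic cap of $P$ in the coordinate $x=1/\Phi^{-1}(z)$. For some planar shapes, the harmonic cap is not planar.
\end{theorem}

The formula is a change of variables, here as in \cite{DL}. The difficulty lies in the last assertion.

\bigskip
\noindent
{\bf Constructing an overlap.}
The one earlier proof known to us is that of \cite[\S\S2.2--2.3]{DL}. It starts from the harmonic cap of a square and cuts two thin, interlocking spiral channels out of the square. Carath\'eodory convergence controls the harmonic measure of the channels. Their positions in the cap are then found from a boundary parametrization \cite[Theorem 1.2]{DL}, which is itself derived by polygonal approximation, and the crossing of the spirals is exhibited in a figure.

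None of these steps is needed if we use the following shapes.

\begin{theorem} \label{t:segments}
Let $\zeta=(15+8i)/17$. For $0<\alpha<1$, the function
	$$\Phi_\alpha(z)=z\left(1-\frac1z\right)^{2-\alpha}\left(1-\frac1{\zeta z}\right)^{\alpha}$$
maps $\Chat\setminus\overline{\D}$ conformally onto the complement of a union $P_\alpha$ of two segments that share an endpoint and make an angle $\pi\alpha$. For all sufficiently small $\alpha$, the harmonic cap of $P_\alpha$ is not planar.
\end{theorem}

The proof follows a single point, the inner corner of $P_\alpha$. An integration by parts shows where the development sends this corner as $\alpha\to0$, and the Gauss--Lucas theorem shows that the limit point is already covered by the cap of an interval. Hurwitz's theorem finishes the argument. The only other ingredient is the standard test for starlike functions.

\bigskip
\noindent
{\bf Other comments and acknowledgments.}
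The idea of producing an overlap from a thin channel of small harmonic measure belongs to \cite{DL}, where the cap of an interval is also computed. What is new here is that one straight channel suffices, and that it can be followed by an exact formula. The maps $\Phi_\alpha$ are classical radial slit maps. Our choice of shape was suggested by the theory of polyhedral unfoldings, where a cut that turns back through an acute angle is a familiar cause of overlap; see Lucier \cite{Lucier} and O'Rourke \cite{ORourke}. In later work on caps, Sandu, Weng, and Zhang \cite{SWZ} determine when the cap curve of a polygon closes up, for equal curvatures at the vertices. They also report on Weng's thesis about degenerate realizations of harmonic caps, which we have not seen.

%%%%%%%

\bigskip
\section{Segments, cusps, and a cubic}

In this section, we identify the shapes $P_\alpha$, and we prove the one fact that we need about their limit, an interval. Theorems \ref{t:harmonic} and \ref{t:segments} are deduced in Section \ref{s:development}.

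\subsection{Two segments}
Note that $|\zeta|=1$. Using principal branches, put
	$$k_\alpha(x)=(1-x)^{2-\alpha}(1-x/\zeta)^\alpha,$$
so that $\Phi_\alpha(1/x)=k_\alpha(x)/x$. For $0<\alpha<1$, the function $k_\alpha$ is holomorphic on $\D$, continuous on $\overline{\D}$, and bounded by $4$. It vanishes only at $1$ and $\zeta$.

\begin{lemma} \label{l:segments}
For $0<\alpha<1$, the map $\Phi_\alpha$ is a conformal isomorphism from $\Chat\setminus\overline{\D}$ onto $\Chat\setminus P_\alpha$, fixing $\infty$, where $P_\alpha$ consists of two segments issuing from $0$ at an angle $\pi\alpha$.
\end{lemma}

\begin{proof}
A holomorphic function $f$ on $\D$ with $f(0)=0$, $f'(0)=1$, and $\Re(xf'/f)>0$ is univalent \cite[Theorem 2.10]{Duren}. This applies to $f(x)=x/k_\alpha(x)$, because
	$$\frac{xf'(x)}{f(x)}=\left(1-\frac\alpha2\right)\frac{1+x}{1-x}+\frac\alpha2\cdot\frac{\zeta+x}{\zeta-x}.$$
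So $\Phi_\alpha(z)=1/f(1/z)$ is univalent.

On the unit circle, away from $1$ and $\zeta$, the right side is purely imaginary. Hence $k_\alpha(x)/x$ has constant argument on each of the two arcs between $1$ and $\zeta$. It vanishes at their endpoints, and its argument jumps by $\pm\pi\alpha$ at $\zeta$. The boundary of the image of $\Phi_\alpha$ is thus a union of two segments as described. This union does not separate the sphere, so the image is its entire complement.
\end{proof}

\subsection{The interval}
At $\alpha=0$, we have $k_0(x)=(1-x)^2$ and $\Phi_0(z)=z-2+1/z$, which maps onto the complement of $[-4,0]$. The function $g$ of Theorem \ref{t:harmonic} becomes
	$$g_0(x)=x-\frac{x^3}{3}=\frac23-(1-x)^2+\frac{(1-x)^3}{3}.$$
We will see that the inner corner of $P_\alpha$ is developed to a point close to
\begin{equation} \label{w}
	w=2\int_0^\zeta k_0(y)\,dy=\frac23-\frac23(1-\zeta)^3.
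\end{equation}
Figure \ref{f:cusp} illustrates the next lemma.

\begin{lemma} \label{l:cubic}
The point $w$ lies in $g_0(\D)$.
\end{lemma}

\begin{proof}
The substitution $x=1-1/v$ identifies $\D$ with the half-plane $\Re v>1/2$, and
	$$3v^3\,(g_0(x)-w)=2(1-\zeta)^3v^3-3v+1.$$
We need a root of this cubic in the half-plane. The critical points of a polynomial lie in the convex hull of its roots (Gauss--Lucas), so it is enough to find a critical point there. Since $1/(1-\zeta)=(1+4i)/2$, the critical points $\pm c$ satisfy
	$$c^2=\frac{1}{2(1-\zeta)^3}=\frac{(1+4i)^3}{16}=\frac{-47-52i}{16}.$$
Therefore
	$$2(\Re c)^2=|c^2|+\Re (c^2)=\frac{17\sqrt{17}-47}{16}>\frac{68-47}{16}>\frac12,$$
and one of $\pm c$ has real part greater than $1/2$.
\end{proof}

\begin{figure}[h]
\begin{tikzpicture}[scale=9]
\fill[black!12] plot[domain=-34:34,samples=80,variable=\t]
  ({cos(\t)-cos(3*\t)/3},{sin(\t)-sin(3*\t)/3})
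  -- (0.42,0.233) -- (0.42,-0.233) -- cycle;
\draw plot[domain=-34:34,samples=80,variable=\t]
  ({cos(\t)-cos(3*\t)/3},{sin(\t)-sin(3*\t)/3});
\draw[very thick] (0.8488,0.139) -- (0.7177,-0.0564);
\fill (0.8488,0.139) circle (0.006) node[right] {$g_0(\zeta)$};
\fill (0.7177,-0.0564) circle (0.006) node[below] {$w$};
\node[left] at (0.6667,0) {$2/3$};
\node at (0.54,0.15) {$g_0(\D)$};
\end{tikzpicture}
\caption{\small Shaded: the developed cap of the interval, near one of its cusps. As $\alpha\to0$, the wedge between the two arms of $P_\alpha$ develops to the bold tangent segment, which crosses the gap and ends in the opposite lobe. The proofs do not rely on this picture.}
\label{f:cusp}
\end{figure}

%%%%%%%

\bigskip
\section{Developing the harmonic cap}
\label{s:development}

In this section, we compute the development and prove Theorems \ref{t:harmonic} and \ref{t:segments}. We close with two further kinds of non-planar example.

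\subsection{The formula}
Recall that Theorem \ref{t:harmonic} has two parts: $g$ develops the cap, and $g$ can fail to be injective.

\begin{proof}[Proof of Theorem \ref{t:harmonic}]
The function $\Phi'(1/x)$ is holomorphic and nowhere zero on $\D$, including at $x=0$, because $\Phi$ is univalent with a simple pole at $\infty$. So $g$ is locally univalent. In the coordinate $x$, we have $z=\Phi(1/x)$ and $e^{-2G_P(z)}=|x|^2$. Hence
	$$\rho_P=|x|^2\cdot\frac{|\Phi'(1/x)|}{|x|^2}\,|dx|=|dg|,$$
which says that $g$ is a local isometry. The last assertion is contained in Theorem \ref{t:segments}, which we prove next.
\end{proof}

\subsection{The overlap}
Let $g_\alpha$ be the development associated to $\Phi_\alpha$. Differentiating $\Phi_\alpha(1/x)=k_\alpha(x)/x$ gives $g_\alpha'=k_\alpha-xk_\alpha'$, and so
\begin{equation} \label{parts}
	g_\alpha(x)=2\int_0^x k_\alpha(y)\,dy-xk_\alpha(x).
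\end{equation}
In particular, $g_\alpha$ extends continuously to $\overline{\D}$.

\begin{proof}[Proof of Theorem \ref{t:segments}]
By Lemma \ref{l:segments}, it remains to show that $g_\alpha$ is not injective on $\D$ for small $\alpha>0$. As $\alpha\to0$, the functions $k_\alpha$ converge to $k_0$ boundedly and locally uniformly on $\D$. By (\ref{parts}), $g_\alpha\to g_0$ locally uniformly on $\D$. At the point $\zeta$, the last term of (\ref{parts}) vanishes for every $\alpha>0$. Bounded convergence along the radius then gives
	$$g_\alpha(\zeta)=2\int_0^\zeta k_\alpha(y)\,dy\;\longrightarrow\; w.$$
Thus $g_\alpha-g_\alpha(\zeta)$ converges locally uniformly to the nonconstant function $g_0-w$, which has a zero in $\D$ by Lemma \ref{l:cubic}. By Hurwitz's theorem, for each small $\alpha>0$ there is a point $a\in\D$ with $g_\alpha(a)=g_\alpha(\zeta)$.

Choose a closed disk $B\subset\D$ centered at $a$. Its image $g_\alpha(B)$ is a neighborhood of $g_\alpha(\zeta)$. For $r<1$ close to $1$, we therefore have $g_\alpha(r\zeta)\in g_\alpha(B)$, although $r\zeta\notin B$. So $g_\alpha$ is not injective on $\D$.
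\end{proof}

\subsection{Jordan domains and Julia sets}
The proofs of both theorems are now complete. The example in \cite{DL} is a closed Jordan domain, and the shapes of chief interest there are filled Julia sets. Examples of both kinds follow from ours by approximation.

\begin{proposition} \label{p:more}
Among the planar shapes whose harmonic cap is not planar, there is one bounded by a real-analytic Jordan curve, and there is one that is the filled Julia set of a postcritically finite polynomial.
\end{proposition}

\begin{proof}
Fix $\alpha$ so that $g_\alpha$ is not injective. For $R>1$, the map $\Phi_\alpha(Rz)$ sends $\Chat\setminus\overline{\D}$ onto the exterior of a real-analytic Jordan curve. The associated development is $R^2g_\alpha(x/R)$, which is not injective on $\D$ when $R$ is close to $1$.

Bishop and Pilgrim \cite{BP} proved that every continuum in $\C$ is a Hausdorff limit of Julia sets of postcritically finite polynomials. Choose such Julia sets $J_n\to P_\alpha$, translated so that $0\in J_n$. They are connected, and we write $K_n$ for the filled Julia sets. Every compact connected subset of $\Chat\setminus P_\alpha$ containing $\infty$ eventually misses $J_n$, and hence $K_n$. Every point of $P_\alpha$ is a limit of points of $J_n=\del K_n$. So the domains $\Chat\setminus K_n$ converge to $\Chat\setminus P_\alpha$ in the sense of kernels at $\infty$. By Carath\'eodory's theorem \cite[Theorem 3.1]{Duren}, their Riemann maps, normalized to fix $\infty$ with positive derivative, converge locally uniformly to $\Phi_\alpha$. The developments then converge locally uniformly to $g_\alpha$. A nonconstant limit of univalent functions is univalent, so only finitely many of the $K_n$ have planar harmonic caps.
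\end{proof}

\bigskip

\end{document}
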